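\documentclass[english,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{def*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\bX}{\overline X}

\begin{document}

\title{Test graphs among the Kneser graphs}
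\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $KG_{n,k}$ be the Kneser graph of $n$-subsets of a set with $2n+k$
elements.  We show that for every $k\ge1$ it is a test graph, in the
sense of Babson and Kozlov, for more than a quarter of all~$n$.  More
precisely, let $q$ be the power of two with $k<q\le2k$ and let
$n\equiv-t\pmod q$.  If $0\le t\le k/2$, then $KG_{n,k}$ is a test
graph.  If $k/2<t\le q/2$, $n>k$, and neither $k$ nor $k-1$ is a power
of two, then it is not.  We also show that for every~$n$ the graph
$KG_{n,k}$ is a test graph for a positive proportion of all~$k$.
\end{abstract}

\maketitle

\section{Introduction}
Lov\'asz~\cite{lovasz} determined the chromatic numbers of the Kneser
graphs by deriving a lower bound for $\chi(G)$ from the connectivity
of a space associated with~$G$.  Up to homotopy, this space is the
complex $\Hom(K_2,G)$ of graph homomorphisms from an edge to~$G$.
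Babson and Kozlov asked which graphs can take the place of the edge.

\begin{def*}[\cite{bk1,kozlov-survey}]
We call $T$ a \emph{test graph} if $\chi(G)\ge\chi(T)+r$ whenever $G$
is a graph, $r\ge0$, and $\Hom(T,G)$ is $(r-1)$-connected.
\end{def*}

Complete graphs and odd cycles are test graphs~\cite{bk1,bk2}, and
further examples have been constructed by Dochtermann and
Schultz~\cite{ds}.  The first graph known not to be one is due to
Hoory and Linial~\cite{hl}.

We study the question for the graphs with which the subject began.
For $n\ge1$ and $k\ge0$ the \emph{Kneser graph} $KG_{n,k}$ has as
vertices the $n$-subsets of a set of $m=2n+k$ points, and disjoint
sets are adjacent.  The following is known about it and about its
subgraph $SG_{n,k}$, the stable Kneser graph.
\begin{itemize}
\item
The chromatic number of $KG_{n,k}$ is $k+2$, and
$\Hom(K_2,KG_{n,k})$ has the homotopy type of a wedge of $k$-spheres,
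see \cite{lovasz} and \cite[Ch.~17]{kozlov-book}.
\item
For $k\ge1$ the graph $KG_{n,k}$ is connected, and all of its
endomorphisms are induced by permutations of the $m$ points
\cite[Ch.~7]{gr}.
\item
Schultz has shown that $KG_{2s,2}$ is a test graph~\cite{circuits},
and that $SG_{n,k}$ is one if $k\le2$, or if $k=4$ and $n$ is
even~\cite{sg}.
\item
In contrast, if $k\notin\{0,1,2,4,8\}$, then only finitely many of the
graphs $SG_{n,k}$ are test graphs~\cite{sg}.  If $k\equiv3\pmod4$,
then the complete graph $SG_{1,k}$ is the only one~\cite{paths}.
\end{itemize}
Apart from the complete graphs, the positive results in this list stop
at chromatic number~$6$.  Our main result says that Kneser graphs
behave quite differently from their stable subgraphs.  Test graphs
occur among them with positive density in every chromatic number, and
for most chromatic numbers there is a sharp arithmetic threshold.

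\begin{thm*}[\ref{thm:main}]
Let $k\ge1$, let $q$ be the power of two with $k<q\le2k$, and let
$n\ge1$, $n\equiv-t\pmod q$.
\begin{enumerate}
\item[(i)] If $0\le t\le k/2$, then $KG_{n,k}$ is a test graph.
\item[(ii)] If $k/2<t\le q/2$, $n>k$, and neither $k$ nor $k-1$ is a
power of two, then $KG_{n,k}$ is not a test graph.
\end{enumerate}
\end{thm*}

For example, the $8$-chromatic graph $KG_{n,6}$ is a test graph for
$n\equiv0,5,6,7\pmod8$, but not for $n=12,20,28,\dots$.  Part~(i)
applies to a set of values of~$n$ of density
$(\lfloor k/2\rfloor+1)/q>1/4$.  In particular, every chromatic number
from $3$ on is attained by vertex transitive test graphs of
arbitrarily large odd girth.  The theorem is not a complete
classification: it says nothing about the residues $q/2<t<q$.

There is a companion result in which the size of the subsets is fixed.

\begin{thm*}[\ref{thm:fixed-n}]
Let $Q$ be the smallest power of two with $Q\ge2n$, and let
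$2n+k=aQ+\ell$ with $a\ge1$, $0\le\ell<Q$.  If $\ell<2n-Q/2$, then
$KG_{n,k}$ is a test graph.  If $a\ge2$, then, whatever $\ell$ is,
$KG_{n,k}$ satisfies the test graph inequality for all $r\ge Q^2/2$.
\end{thm*}

The proofs rest on two general criteria.  Following
Schultz~\cite{circuits,sg}, both are phrased in terms of the action of
$\Aut(T)$ on $\Hom(K_2,T)$.  The positive results of those papers use
cyclic and dihedral groups.  We use elementary abelian $2$-groups
whose rank grows with~$k$, and for which the stable Kneser graphs with
$n\ge2$ have no room.  The simplest case of the criterion of
Section~\ref{sec:pos} reads as follows.

\begin{thm*}[\ref{cor:simple}]
Let $\chi(T)=k+2$ and let $\Hom(K_2,T)$ be $(k-1)$-connected.  Let an
elementary abelian $2$-group of order at least $2k+2$ act on~$T$.
Assume that for each subgroup of index two there is a complete
bipartite subgraph of~$T$ whose two non-empty sides are preserved by
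the subgroup and exchanged by the other elements.  Then $T$ is a test
graph.
\end{thm*}

One consequence is that every graph for which the bound of Lov\'asz is
sharp has a categorical power which is a test graph
(Corollary~\ref{cor:power}).

In Section~\ref{sec:neg} we show that certain relations in the
equivariant cohomology of $\Hom(K_2,T)$ prevent a triangle-free graph
from being a test graph.  The negative results of~\cite{sg} use
equivariant homomorphisms from $SG_{n,k}$ to Borsuk graphs of the
$k$-sphere.  We instead compute the first homology of $\Hom(T,K_c)$
for large~$c$.  In Section~\ref{sec:kneser} we find the required
relations for Kneser graphs by a transfer calculation in the
cohomology of symmetric groups.

\section{Complexes of edges and their relations}\label{sec:prelim}
Graphs are finite and, unless called reflexive, have no loops.  The
poset $\Hom(T,G)$ consists of the functions $f$ which assign to each
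vertex of~$T$ a non-empty set of vertices of~$G$ such that
$f(u)\times f(v)\subset E(G)$ for all $(u,v)\in E(T)$.  It is ordered
by inclusion and is the face poset of a complex of products of
simplices.  We do not distinguish a poset from its order complex.  A
space is $(-1)$-connected if it is non-empty, and
$\Sph^{-1}=\emptyset$.

We write $X=X(T)=\Hom(K_2,T)$.  Its elements are the pairs $(A,B)$ of
non-empty vertex sets which are completely joined.  The group
$C_2=\{1,\tau\}$ acts freely on $X$ by $\tau(A,B)=(B,A)$, and we set
$\bX=X/C_2$.  The $C_2$-space $X(K_c)$ is the sphere $\Sph^{c-2}$ with
the antipodal action~\cite{bk1}.

Let a finite group $\Gamma$ act on~$T$.  Then it acts on~$X$,
commuting with~$\tau$, and on $\Hom(T,G)$ by
$\gamma f=f\circ\gamma^{-1}$.  Composition is an order preserving map
\begin{equation}\label{eq:comp}
\Hom(T,G)\times X(T)\to X(G)
\end{equation}
which is $C_2$-equivariant and invariant under the diagonal action
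of~$\Gamma$.  Its use in the study of test graphs goes back
to~\cite{circuits}.

We fix a contractible free $\Gamma$-CW complex $E\Gamma$ and denote
its $r$-skeleton by~$E_r$.  Cohomology has coefficients in $\F$ unless
others are given.  Let $\bX_\Gamma=E\Gamma\times_\Gamma\bX$, and let
$w\in H^1(\bX_\Gamma)$ be the class of the double cover
$E\Gamma\times_\Gamma X\to\bX_\Gamma$.

\begin{defn}
A \emph{relation} of $(T,\Gamma)$ is an element of the kernel of the
ring homomorphism
\[H^*(\Gamma)[w]\to H^*(\bX_\Gamma).\]
We write $\deg_w$ for the degree of a polynomial in the variable~$w$.
\end{defn}

The relations form a homogeneous ideal.  It is the index of the
$(\Gamma\times C_2)$-space~$X$ in the sense of Fadell and
Husseini~\cite{fh}.

If $\Gamma$ is an elementary abelian $2$-group, then $H^*(\Gamma)$ is
the symmetric algebra on the space $H^1(\Gamma)$ of characters
$\Gamma\to\F$.  We will need the familiar fact that for a subspace
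$\Lambda\subset H^1(\Gamma)$ the polynomial
$\prod_{\lambda\in\Lambda}(w+\lambda)$ is \emph{additive}, that is, a
linear combination of the $w^{2^i}$.  This follows by induction on
$\dim\Lambda$, since $D(w)D(w+\lambda)=D(w)^2+D(\lambda)D(w)$ for
additive~$D$.

\section{A sufficient condition for test graphs}\label{sec:pos}
For an elementary abelian $2$-group $\Gamma$ acting on~$T$ and
$\lambda\in H^1(\Gamma)$ we consider the $C_2$-space
\[X_\lambda=\{x\in X\colon
 \gamma x=\tau^{\lambda(\gamma)}x\text{ for all }\gamma\in\Gamma\}.\]

\begin{thm}\label{thm:pos}
Let $k,r\ge0$, let $X(T)$ be $(k-1)$-connected, and let an elementary
abelian $2$-group $\Gamma$ act on~$T$.  For each
$\lambda\in H^1(\Gamma)$ let $\mu_\lambda\ge0$ be such that there is a
$C_2$-map $\Sph^{\mu_\lambda-1}\to X_\lambda$.  Define $g$ and
$h_j\in H^j(\Gamma)$ by
\[g=\sum_\lambda\mu_\lambda-k-1,\qquad
 \sum_{j\ge0}h_j=\prod_\lambda(1+\lambda)^{-\mu_\lambda}.\]
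Assume that $h_j\ne0$ for some $j\ge0$ with $r-g\le j\le r$.  Then
$\chi(G)\ge k+2+r$ for every graph $G$ such that $\Hom(T,G)$ is
$(r-1)$-connected.
\end{thm}

\begin{rem}
If $X$ is the unit sphere of a representation, the criterion can be
compared with the one by dual Stiefel--Whitney classes in~\cite{sg}.
Here we need no invariant $k$-sphere in~$X$.  We restrict to fixed
sets instead, as in the localisation method of Borel.  The fixed sets
may together be larger than a $k$-sphere would allow, and the
excess~$g$ is what makes the criterion applicable for all~$r$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Suppose that $\Hom(T,G)$ is $(r-1)$-connected and that $G$ can be
coloured with $k+r+1$ colours.  There is a $\Gamma$-map
$E_r\to\Hom(T,G)$.  Together with \eqref{eq:comp} and the colouring it
yields a $C_2$-map $E_r\times_\Gamma X\to\Sph^{k+r-1}$.  Hence
$w^{k+r}$ vanishes on $E_r\times_\Gamma\bX$.  In other words, it has
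filtration greater than~$r$ in the Serre spectral sequence of
$\bX\to\bX_\Gamma\to B\Gamma$.

Since $X$ is $(k-1)$-connected, $H^i(\bX)$ is spanned by $w^i$ for
$i<k$.  For these~$i$, every element of the $(p,i)$-term of the
spectral sequence is thus represented by a class $bw^i$ with
$b\in H^p(\Gamma)$.  In total degree $k+r$ and filtration $p>r$ only
terms with $i<k$ occur.  Subtracting such representatives one
filtration step at a time, we obtain a relation
\[w^{k+r}+A,\qquad \deg_wA<k.\]

The map $\Sph^{\mu_\lambda-1}\to X_\lambda$ is $\Gamma$-equivariant if
$\gamma$ acts on the sphere by $(-1)^{\lambda(\gamma)}$.  It therefore
induces a map $B\Gamma\times\R P^{\mu_\lambda-1}\to\bX_\Gamma$.  The
cohomology ring of the domain is $H^*(\Gamma)[u]/(u^{\mu_\lambda})$,
and $w$ pulls back to $\lambda+u$.  Consequently every relation is
divisible by $(w+\lambda)^{\mu_\lambda}$.  As the $w+\lambda$ are
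distinct primes of a polynomial ring, every relation is divisible by
$P=\prod_\lambda(w+\lambda)^{\mu_\lambda}$.

We have $1/P=\sum_jh_jw^{-k-1-g-j}$ as a series in~$w^{-1}$.  Let
$0\le i\le g$.  Since $\deg_w(w^iA)\le\deg_wP-2$, the coefficient of
$w^{-1}$ in $w^i(w^{k+r}+A)/P$ is $h_{r-g+i}$, read as zero for a
negative index.  But this quotient is a polynomial.  So $h_j=0$ for
$r-g\le j\le r$, a contradiction.
\end{proof}

The classes $h_j$ which we will meet are power sums.  The following
calculation is classical and is usually attributed to Carlitz.

\begin{lem}\label{lem:power}
Let $V$ be an elementary abelian group of order $Q=2^s\ge2$, and let
$\sum_jh_j(V)=\prod_{\lambda\in H^1(V)}(1+\lambda)^{-1}$.  If $j\ge0$
and $j+Q-1$ has at least $s$ binary digits equal to~$1$, then
$h_j(V)\ne0$.  This holds in particular if $Q/2$ divides~$j$.
\end{lem}

\begin{proof}
The polynomial $D=\prod_\lambda(w+\lambda)$ is additive, so its
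derivative is the constant $\Delta=\prod_{\lambda\ne0}\lambda$.
Comparing coefficients in $\Delta/D=\sum_\lambda1/(w+\lambda)$ gives
\[\Delta\,h_j(V)=\sum_\lambda\lambda^{j+Q-1}.\]
Let $x_1,\dots,x_s$ be a basis of $H^1(V)$ and
$j+Q-1=\sum_{b\in B}2^b$.  The right hand side equals
\[\sum_{c\in\F^s}\prod_{b\in B}\sum_{i=1}^sc_ix_i^{2^b}
 =\sum_f\prod_{b\in B}x_{f(b)}^{2^b},\]
where $f$ runs through the surjections $B\to\{1,\dots,s\}$, because
every other function occurs for an even number of~$c$.  The monomials
in the last sum are distinct, so it is non-zero if $|B|\ge s$.
Finally, if $j=iQ/2$, then $j+Q-1=(i+1)Q/2+(Q/2-1)$ has at least
$1+(s-1)$ digits equal to~$1$.
\end{proof}

\begin{cor}\label{cor:simple}
Let $\chi(T)=k+2$ and let $X(T)$ be $(k-1)$-connected.  If an
elementary abelian $2$-group of order $Q\ge2k+2$ acts on $T$ such that
$X_\lambda\ne\emptyset$ for all $\lambda\ne0$, then $T$ is a test
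graph.
\end{cor}

\begin{proof}
We take $\mu_0=0$ and $\mu_\lambda=1$ for $\lambda\ne0$.  Then
$g=Q-k-2\ge Q/2-1$.  For every $r\ge0$ the interval $[r-g,r]$ thus
contains a non-negative multiple of~$Q/2$, and Theorem~\ref{thm:pos}
applies by Lemma~\ref{lem:power}.
\end{proof}

\begin{cor}\label{cor:power}
Let $\chi(T)=k+2$ and let $X(T)$ be $(k-1)$-connected.  If
$Q\ge2k+2$ is a power of two, then the categorical power $T^Q$ is a
test graph.
\end{cor}

\begin{proof}
We have $\chi(T^Q)=\chi(T)$ and $X(T^Q)\simeq X(T)^Q$,
see~\cite{doc-cat}.  Index the factors by an elementary abelian
group~$V$, which permutes them by translation, and choose an edge
$(u_0,u_1)$ of~$T$.  For $\lambda\in H^1(V)$ the vertices
$(u_{\lambda(v)})_{v\in V}$ and $(u_{\lambda(v)+1})_{v\in V}$ form an
edge of $T^Q$ which lies in~$X_\lambda$.
\end{proof}

\section{A necessary condition for test graphs}\label{sec:neg}
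We have seen that a failure of the test graph inequality produces a
relation $w^N+A$ with $\deg_wA\le k-1$.  We now prove a converse for
large~$N$, at the price of one degree.

\begin{thm}\label{thm:neg}
Let $T$ be a connected triangle-free graph with
$\End(T)=\Aut(T)=\Gamma$.  Assume that $X(T)$ is non-empty and
connected and that $H^j(X(T);\Z)=0$ for $j>k$.  If for infinitely many
$N$ there is a relation $w^N+A$ of $(T,\Gamma)$ with $\deg_wA\le k-2$,
then for infinitely many $r$ there is a graph $G$ such that
$\Hom(T,G)$ is $(r-1)$-connected and $\chi(G)\le k+1+r$.
\end{thm}

For the rest of this section $T$, $\Gamma$ and $k$ are as in the
theorem.  The graph~$G$ is supplied by a construction of
Schultz~\cite[Thm~10.1]{sg}, whose case $r=1$ is also
in~\cite{paths}.  We recall it, since our graphs are not vertex
critical.

\begin{lem}\label{lem:schultz}
If there is a $\Gamma$-map $E_r\to\Hom(T,K_c)$, then there is a graph
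$G$ with $\chi(G)\le c$ for which $\Hom(T,G)$ is $(r-1)$-connected.
\end{lem}

\begin{proof}
The join $J$ of $r+1$ copies of $\Gamma$ is a finite
$(r-1)$-connected free $\Gamma$-complex, and it maps equivariantly
to~$E_r$.  Let $P$ be the face poset of a sufficiently often iterated
barycentric subdivision of~$J$, let $P^1$ be its $1$-skeleton regarded
as a reflexive graph, and let $G=T\times_\Gamma P^1$.

Simplicial approximation gives an equivariant poset map
$P\to\Hom(T,K_c)$.  The poset of such maps is homotopy equivalent to
$\Hom(G,K_c)$ by \cite[Thm~1.6]{ds}, so $\chi(G)\le c$.  Once the
subdivision is so fine that distinct vertices in a $\Gamma$-orbit are
far apart in~$P^1$, \cite[Thm~1.7]{ds} gives
\[\Hom(T,G)\simeq\Hom(T,T)\times_\Gamma\Hom(T,P^1).\]
Two automorphisms cannot differ at just one vertex, so $\Hom(T,T)$ is
the discrete space~$\Gamma$.  Finally, since $T$ is connected,
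$\Hom(T,P^1)\simeq J$ for a sufficiently often iterated
subdivision~\cite{doc-uni}.
\end{proof}

To construct such a $\Gamma$-map we need the first homology of
$\Hom(T,K_c)$.  Let $C_*$ denote integral simplicial chains.  For
$S\subset V(T)$ with induced subgraph $T[S]$ we define chain complexes
\begin{align*}
F(S)&=C_*(\Hom(T[S],K_c)),\\
M(S)&=\hom_{\Z[C_2]}\bigl(C_*(X(T[S])),C_*(X(K_c))\bigr).
\end{align*}
Thus $F(\emptyset)=\Z$ and $M(\emptyset)=0$.  The shuffle product
followed by~\eqref{eq:comp} is adjoint to a chain map
$\theta_S\colon F(S)\to M(S)$.  These maps commute with restriction to
subsets of~$S$.  For $S=V(T)$ we write $\theta\colon F\to M$; this map
is $\Gamma$-equivariant.

\begin{lem}\label{lem:theta}
The map $\theta$ induces an isomorphism on $H_j$ for
$2\le j\le2c-2-|V(T)|^2$.
\end{lem}

\begin{proof}
We use the filtration by supports of Babson and Kozlov~\cite{bk2}.
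Let $N(S)$ be the mapping cone of~$\theta_S$.  We show by induction on
$|S|$ that
\begin{equation}\label{eq:cone}
H_j(N(S))=0\qquad\text{for }2\le j\le2c-1-|S|^2.
\end{equation}
The complex $N(\emptyset)$ is concentrated in degree~$1$.  For
$S\ne\emptyset$ there are two cases.

\underline{The complement of $T[S]$ is disconnected.}  Since $T$ has
no triangles, $T[S]$ is a complete bipartite graph.  Let $e\subset S$
be an edge.  As $T[S]$ folds onto~$e$, the restriction $F(S)\to F(e)$
is a homology isomorphism~\cite{bk1}.  So is $M(S)\to M(e)$, because
$X(T[S])$ consists of two contractible components exchanged by~$\tau$.
The map $\theta_e$ is an isomorphism.  Hence $N(S)$ is acyclic.

\underline{The complement of $T[S]$ is connected.}  Let $\Tot F$ be
the total complex of the cube of restriction maps.  It is the sum of
the $F(S')$, $S'\subset S$, with degrees raised by~$|S'|$.  We define
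$\Tot M$ and $\Tot N$ in the same way.

Barycentric subdivision of chains commutes with the restriction maps,
so we may compute the homology of $\Tot F$ with cellular chains.  The
resulting complex has one generator of degree $\sum_v|f(v)|$ for each
assignment $f$ of possibly empty sets of colours to the vertices
in~$S$ such that neighbours receive disjoint sets.  Up to a shift by
one, it is the augmented chain complex of the $c$-fold join of the
independence complex $\Ind(T[S])$.  Since $\Ind(T[S])$ is connected,
this join is $(2c-2)$-connected.  Thus $H_i(\Tot F)=0$ for
$i\le2c-1$.

Define the support of a simplex of $X(T[S])$ to be $A\cup B$, where
$(A,B)$ is its largest vertex.  In the present case the support is
always a proper subset of~$S$.  The simplex lies in $X(T[S'])$ if and
only if $S'$ contains its support.  If we filter $\Tot M$ by the
dimension of the simplices of $X(T[S])$, each quotient is therefore a
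sum of total complexes of positive dimensional cubes of identity maps.
Hence $\Tot M$ is acyclic, and $H_i(\Tot N)=0$ for $i\le2c-1$.

The terms with $S'\ne S$ form a subcomplex $U$ of $\Tot N$, and there
is an exact sequence
\[H_{j+|S|}(\Tot N)\to H_j(N(S))\to H_{j+|S|-1}(U).\]
Let $j$ be as in~\eqref{eq:cone}.  Then the first group vanishes.  By
induction $H_i(N(S'))=0$ for $S'\subsetneq S$ and
$j\le i\le j+|S|-1$, so the last group vanishes as well.
\end{proof}

\begin{prop}\label{prop:lift}
Let $c$ be sufficiently large and $r=c-k-1$.  If $w^{c-2}$ vanishes on
$E_r\times_\Gamma\bX$, then there is a $\Gamma$-map
$E_r\to\Hom(T,K_c)$.
\end{prop}

\begin{proof}
Let $\Z^\pm$ be the integers with $\tau$ acting by~$\pm1$.  The exact
sequences $0\to\Z^\mp\to\Z[C_2]\to\Z^\pm\to0$ and the assumption on
$H^*(X;\Z)$ give injections $H^p(\bX;\Z^\pm)\to H^{p+1}(\bX;\Z^\mp)$
for $p>k$.  Since $\bX$ is finite dimensional, these groups are zero.
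The spectral sequence
\[H^p(\bX;H_i(\Sph^{c-2};\Z))\Longrightarrow H_{i-p}(M)\]
now shows that $H_j(M)=0$ for $0<j<r-1$, and that $H_0(M)=\Z$ is
generated by the common class of all augmentation preserving chain
maps.

By a theorem of \v{C}uki\'c and Kozlov~\cite{ck}, the space
$Y=\Hom(T,K_c)$ is $(c-d-2)$-connected, where $d$ is the maximal
degree of~$T$.  In particular it is simply connected for large~$c$.
By Lemma~\ref{lem:theta} and the Hurewicz theorem, $Y$ is
$(r-2)$-connected for large~$c$, and $\theta$ induces an isomorphism
of $\Gamma$-modules
\begin{equation}\label{eq:pi}
\pi_{r-1}(Y)\cong H_{r-1}(M).
\end{equation}

Next consider the free $C_2$-complex $Z=E_r\times_\Gamma X$.  The
obstruction to a $C_2$-map from its $(c-1)$-skeleton to
$X(K_c)=\Sph^{c-2}$ is a twisted Euler class.  It is pulled back from
the non-zero element of $H^{c-1}(C_2;\Z^\pm)$, with the sign
$(-1)^{c-1}$.  That element is the twisted Bockstein of $w^{c-2}$, so
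the obstruction vanishes, and there is a cellular $C_2$-map on the
$(c-1)$-skeleton.  Its chain map is zero in degree $c-1$ and therefore
extends by zero to all cellular chains of~$Z$.  The adjoint is a
$\Gamma$-equivariant chain map $\psi$ from the cellular chains
of~$E_r$ to~$M$, and it sends every vertex to an augmentation
preserving chain map.

Choose a cellular $\Gamma$-map $f\colon E_{r-1}\to Y$.  The chain maps
$\theta f_*$ and $\psi$ agree on~$H_0$, and $H_j(M)=0$ for $0<j<r-1$.
So there is an equivariant map $\sigma$ of degree one, defined in
degrees up to $r-2$, with
$\partial\sigma+\sigma\partial=\theta f_*-\psi$ in these degrees.  In
degree $r-1$ the map $\beta=\theta f_*-\psi-\sigma\partial$ has values
in the cycles of~$M$, and for each $r$-cell $e$ we have
\[\beta(\partial e)=\theta f_*(\partial e)-\partial\psi(e).\]
Under~\eqref{eq:pi}, the obstruction cocycle of~$f$ is thus the
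coboundary of the equivariant cochain defined by~$\beta$.  Hence $f$
extends over $E_r$ after a change on the $(r-1)$-cells.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Take a relation $w^N+A$ with $N$ large and $\deg_wA\le k-2$.  We may
assume it to be homogeneous.  Let $c=N+2$ and $r=c-k-1$.  The
coefficients of $A$ have degree at least $N-k+2=r+1$ and so vanish on
$E_r/\Gamma$.  Hence $w^{c-2}$ vanishes on $E_r\times_\Gamma\bX$.  Now
apply Proposition~\ref{prop:lift} and Lemma~\ref{lem:schultz}.
\end{proof}

\section{Symmetries of Kneser graphs}\label{sec:kneser}
From now on $T=KG_{n,k}$, $m=2n+k$, and $X=X(T)$.  Recall that $X$ is
homotopy equivalent to a wedge of $k$-spheres.  For disjoint subsets
$L$, $R$ of the ground set, each with at least $n$ elements, we write
\[[L,R]=\left(\binom Ln,\binom Rn\right)\in X.\]
Our aim is to establish the following two results.

\begin{thm}\label{thm:main}
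Let $k\ge1$, let $q$ be the power of two with $k<q\le2k$, and let
$n\ge1$, $n\equiv-t\pmod q$.
\begin{enumerate}
\item[(i)] If $0\le t\le k/2$, then $KG_{n,k}$ is a test graph.
\item[(ii)] If $k/2<t\le q/2$, $n>k$, and neither $k$ nor $k-1$ is a
power of two, then $KG_{n,k}$ is not a test graph.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:fixed-n}
Let $Q$ be the smallest power of two with $Q\ge2n$, and let
$m=aQ+\ell$ with $a\ge1$, $0\le\ell<Q$.
\begin{enumerate}
\item[(i)] If $\ell<2n-Q/2$, then $KG_{n,k}$ is a test graph.
\item[(ii)] If $a\ge2$, $r\ge Q^2/2$, and $\Hom(KG_{n,k},G)$ is
$(r-1)$-connected, then $\chi(G)\ge k+2+r$.
\end{enumerate}
\end{thm}

\begin{rem}
Since $Q/2<2n$, Theorem~\ref{thm:fixed-n}(i) always covers $\ell=0$.
The restriction on~$k$ in Theorem~\ref{thm:main}(ii) cannot simply be
dropped, because $KG_{n,2}$ is a test graph for all
even~$n$~\cite{circuits}.
\end{rem}

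The positive statements only require a suitable group.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The number $2(n+t)$ is a multiple of $2q$ and is at most~$m$.  Let an
elementary abelian group $V$ of order $2q\ge2k+2$ act freely on
$2(n+t)$ points and fix the others.  Identify each free orbit
with~$V$.  A character $\lambda\ne0$ divides the points of the free
orbits into the set $L$ where it is~$0$ and the set $R$ where it
is~$1$.  Both have $n+t$ elements, and $[L,R]\in X_\lambda$.  So
Corollary~\ref{cor:simple} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed-n}]
Divide the ground set into $a$ blocks of size $Q$ and $\ell$ single
points.  Let $\Gamma=V_1\times\dots\times V_a$, where the elementary
abelian group $V_i$ acts regularly on the $i$-th block and trivially
elsewhere.  A non-zero character of $V_i$ splits that block into two
halves of size $Q/2\ge n$.  As above we may take $\mu_\lambda=1$ for
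these $a(Q-1)$ characters.  For the other non-zero characters we take
$\mu_\lambda=0$.

The space $X_0$ contains all $[L,R]$ for which $L$ and $R$ are unions
of orbits.  A union of orbits has at least $n$ elements if it contains
a block, and also if it consists of at least $n$ orbits.  This gives
$C_2$-maps $X(K_a)\to X_0$ and, if $a+\ell\ge2n$,
$X(KG_{n,a+\ell-2n})\to X_0$.  We may therefore take
$\mu_0=\max\{a-1,a+\ell-2n+1\}$.  In the notation of
Theorem~\ref{thm:pos} we obtain
\[g=\max\{2n-2-\ell,0\},\qquad
 h_j=\sum_{j_1+\dots+j_a=j}h_{j_1}(V_1)\cdots h_{j_a}(V_a).\]
The summands have different multidegrees, so $h_j\ne0$ as soon as one
of them is non-zero.

In case~(i) we have $g\ge Q/2-1$.  Every interval $[r-g,r]$ with
$r\ge0$ then contains a non-negative multiple $j$ of~$Q/2$, and
$h_j\ne0$ by Lemma~\ref{lem:power}.

In case~(ii) let $j_1=(Q-1)Q/2+x-(Q-1)$, where $0\le x<Q/2$ is chosen
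such that $j_1\equiv r\pmod{Q/2}$.  Then $0\le j_1\le r$, and
Lemma~\ref{lem:power} shows that $h_{j_1}(V_1)$ and $h_{r-j_1}(V_2)$
are non-zero.  Hence $h_r\ne0$.
\end{proof}

For the negative statement we have to work with the whole symmetric
group $\Sym_m=\Aut(T)$.

\begin{prop}\label{prop:relation}
Let $q>k\ge1$ be a power of two and $n\equiv-t\pmod q$ with
$k/2<t\le q/2$.  Then for every $s\ge0$ there is a relation
$w^{2^sq}+A$ of $(KG_{n,k},\Sym_m)$ with $\deg_wA\le q/2$.
\end{prop}

We will assemble this relation from transfers.  For $0\le j\le m$ and
$x\in H^*(\Sym_j)[w]$ let $\tr_j(x)\in H^*(\Sym_m)[w]$ be obtained by
transferring the coefficients of $x\otimes1$ from
$\Sym_j\times\Sym_{m-j}$ to~$\Sym_m$.  This is the transfer product
with a unit class in the Hopf ring studied in~\cite{gss}.  Let
$e_j\in H^*(\Sym_j)[w]$ be the mod~$2$ Euler class of the
representation $\R^j$ of $\Sym_j\times C_2$ in which $\Sym_j$ permutes
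the coordinates and $\tau$ acts by~$-1$.

\begin{lem}\label{lem:transfer}
If $k<j\le m$, then $\tr_j(e_jx)$ is a relation for every
$x\in H^*(\Sym_j)[w]$.
\end{lem}

\begin{proof}
Transfers commute with pulling back to $\bX_{\Sym_m}$, and the
transfer of the covering
$\bX_{\Sym_j\times\Sym_{m-j}}\to\bX_{\Sym_m}$ is $w$-linear.  So it is
enough to show that $e_j$ vanishes on
$\bX_{\Sym_j\times\Sym_{m-j}}$.  For this we give an equivariant map
$X\to\R^J\setminus\{0\}$, where $J$ is the set of the first $j$
points.

For a set $L$ of points let $b(L)=1$ if $|L\setminus J|\ge n$, and
$b(L)=0$ otherwise.  Given $(A,B)\in X$, let $L=\bigcup A$ and
$R=\bigcup B$, and send $(A,B)$ to
\[\mathbf 1_{L\cap J}-\mathbf 1_{R\cap J}+(b(R)-b(L))\mathbf 1_J.\]
We extend this linearly over the simplices.  The resulting map is
equivariant for $\Sym_j\times\Sym_{m-j}\times C_2$.

Consider a chain in~$X$.  Fewer than $2n$ points lie outside~$J$, so
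$b(L)$ or $b(R)$ vanishes at its largest element, and hence along the
whole chain.  By symmetry we may assume that it is~$b(R)$.  The set
$R$ of the smallest element has at least $n$ points and therefore
contains a point of~$J$.  The corresponding coordinate is at most $-1$
at every element of the chain.  Thus the map avoids~$0$.
\end{proof}

To define classes in $H^*(\Sym_j)$ and to check identities between
them we use the theorem of Gunawardena, Lannes and
Zarati~\cite{glz}, see also~\cite{lannes}.  It states that restriction
is an isomorphism
\begin{equation}\label{eq:glz}
H^*(\Sym_j)\cong\varprojlim_EH^*(E),
\end{equation}
where the limit is taken over the elementary abelian $2$-subgroups
$E\le\Sym_j$, with inclusions and conjugations as morphisms.

\begin{proof}[Proof of Proposition~\ref{prop:relation}]
Let $W=w^{2^s}$.  If $O$ is an orbit of an elementary abelian
$2$-group~$E$ of permutations, then the characters occurring in $\R^O$
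form a subspace $\Lambda_O\subset H^1(E)$ with $|O|$ elements.  The
polynomial $D_O=\prod_{\lambda\in\Lambda_O}(w+\lambda)$ is monic and
additive.  Division with remainder defines $\eta_O$ and $\rho_O$ with
\begin{equation}\label{eq:div}
W^{|O|}=\eta_OD_O+\rho_O,\qquad\deg_w\rho_O<|O|.
\end{equation}
The remainder of any $w^{2^i}$ modulo $D_O$ is additive, as one sees
by repeatedly squaring and reducing.  Therefore in fact
\begin{equation}\label{eq:half}
\deg_w\rho_O\le|O|/2.
\end{equation}

Under a subgroup $E'\le E$ the orbit $O$ splits into $2^i$ orbits $O'$
for some~$i$.  They all have the same polynomial $D_{O'}$, and $D_O$
restricts to $D_{O'}^{2^i}$.  Raising \eqref{eq:div} for $O'$ to the
power~$2^i$, we see that $\eta_O$ and $\rho_O$ restrict to
$\eta_{O'}^{2^i}$ and $\rho_{O'}^{2^i}$.  So the products over all
orbits are compatible with restriction, and clearly also with
conjugation.  By~\eqref{eq:glz} there are
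$\eta_j,\rho_j\in H^*(\Sym_j)[w]$ which restrict to $\prod_O\eta_O$
and $\prod_O\rho_O$ on every~$E$.  By~\eqref{eq:half} we have
$\deg_w\rho_j\le j/2$.  The class $e_j$ restricts to $\prod_OD_O$.

The assumptions imply $q\le2n\le m$.  We claim that
\begin{equation}\label{eq:identity}
\tr_q(\rho_q)=\sum_{j=0}^q\binom{m-j}{q-j}W^{q-j}\tr_j(e_j\eta_j).
\end{equation}
It suffices to check this on each elementary abelian $E\le\Sym_m$.
The transfer from a proper subgroup of~$E$ is zero.  By the double
coset formula, $\tr_j(x)$ thus restricts to the sum, over the
$E$-invariant $j$-sets~$J$, of the pullbacks of $x$ along the action
of $E$ on~$J$.  With an indeterminate~$z$, \eqref{eq:div} gives
\begin{align*}
\prod_O\bigl(1+\rho_Oz^{|O|}\bigr)
&=\prod_O\bigl((1+Wz)^{|O|}+\eta_OD_Oz^{|O|}\bigr)\\
&=\sum_J(1+Wz)^{m-|J|}z^{|J|}\prod_{O\subset J}\eta_OD_O,
\end{align*}
where $J$ runs through all $E$-invariant sets.  The coefficients of
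$z^q$ on the two sides are the restrictions of the two sides
of~\eqref{eq:identity}.

The terms of~\eqref{eq:identity} with $j>k$ are relations by
Lemma~\ref{lem:transfer}.  For $0\le j\le k$ we have
\[m-j\equiv q+b_j\pmod{2q},\qquad b_j=q-2t+k-j,\]
and the assumption $k<2t\le q$ gives $0\le b_j<q-j$.  By Lucas'
theorem, $\binom mq$ is odd, while
$\binom{m-j}{q-j}\equiv\binom{b_j}{q-j}=0\pmod2$ for $1\le j\le k$.
Hence $W^q+\tr_q(\rho_q)$ is a relation, and it has the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Since $n>k$ we have $m<3n$, so $KG_{n,k}$ has no triangles.  By the
facts listed in the introduction, it satisfies the other assumptions
on $T$ and $X(T)$ in Theorem~\ref{thm:neg}.  We have $q/2\le k$, and
neither $k$ nor $k-1$ equals~$q/2$, so $q/2\le k-2$.
Proposition~\ref{prop:relation} therefore supplies the relations
needed in Theorem~\ref{thm:neg}.  We obtain a number $r$ and a graph
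$G$ such that $\Hom(KG_{n,k},G)$ is $(r-1)$-connected and
$\chi(G)\le k+1+r<\chi(KG_{n,k})+r$.
\end{proof}

\end{document}
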